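\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\C{\mathbb{C}} \def\T{\mathbb{T}}
\def\xx{\mathbf{x}} \def\yy{\mathbf{y}} \def\zz{\mathbf{z}} \def\ww{\mathbf{w}}
\def\rr{\mathbf{r}} \def\uu{\mathbf{u}} \def\vv{\mathbf{v}}
\def\rhat{\hat{\rr}} \def\ee{\varepsilon}
\def\sing{\mathcal{V}} \def\nbd{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\title{Lacunas and diagonals of symmetric rational functions\\ via one-variable contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lacuna theorem of Baryshnikov, Melczer, Pemantle and Straub. This theorem explains why the diagonal of $1/(1-e_1+c\,e_d)$, for even $d\ge4$, grows exponentially more slowly at $c=(d-1)^{d-1}$ than at nearby values of $c$. The known argument perturbs the singular variety and computes in relative homology. Ours uses polar coordinates and Cauchy's theorem on a half-annulus. It applies to singular points of higher order as well, and it lets the minimal torus contain other, noncritical, poles. We also give direct proofs of those authors' results on signs and asymptotics at noncritical parameters, for this family and for three variables.
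\end{abstract}

\section{Introduction}

Let $e_1,\dots,e_d$ be the elementary symmetric functions of $d$ variables, and let $Q$ be a real linear combination of $1,e_1,\dots,e_d$ with $Q(\mathbf 0)=1$. Our subject is the array of coefficients of
\[
F(\zz)=\frac1{Q(\zz)}=\sum_{\rr}a_\rr\zz^\rr
\]
and its diagonal $\delta_n:=a_{n,\dots,n}$. Put $p(x):=Q(x,\dots,x)$. Let $\rho$ be the least modulus of a root of $p$, and let $E$ be the set of roots of that modulus. Ordinarily $\delta_n$ has exponential order $\rho^{-dn}$. At certain parameter values the expected term is absent, and one speaks of a \emph{lacuna}.

\subsection{Previous results}

The basic example is the Gillis--Reznick--Zeilberger (GRZ) family
\[
F_{c,d}:=\frac1{1-e_1+c\,e_d}.
\]
Nonnegativity of $F_{d!,d}$ for $d\ge4$ was conjectured in \cite{GRZ}, and Yu \cite{Yu} completed the proof. Straub and Zudilin \cite{SZ} suggested that the diagonal is eventually positive for all $c$ below
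\[
c_*:=(d-1)^{d-1}.
\]
Baryshnikov, Melczer, Pemantle and Straub \cite{BMPS} confirmed this by analytic combinatorics in several variables (ACSV), and they treated the general case $d=3$ in the same way. They also found that the growth rate drops at $c=c_*$ when $d\ge4$ is even. They derive the drop from a general lacuna theorem \cite[Theorem 22]{BMPS}, whose proof they sketch.

The full treatment is due to Baryshnikov, Melczer and Pemantle \cite{BMP}, and we know of no other. It smooths the variety by a perturbation, determines an oriented intersection cycle on a model quadric, carries this over to relative homology, forms Leray tubes, and finally removes the perturbation. The earlier cone point analysis of Baryshnikov and Pemantle \cite{BP} saves every power of $n$, but not an exponential factor.

\subsection{Present results: the exponential drop}

For a Laurent polynomial $Q$, let $\sing$ be its zero set in $(\C^*)^d$. The \emph{amoeba} of $Q$ is the image of $\sing$ under $\zz\mapsto(\log|z_1|,\dots,\log|z_d|)$. The components of its complement are open and convex \cite[Chapter 6]{GKZ}. We call $\zz\in\sing$ \emph{critical} for a direction $\rhat\in\R^d\setminus\{\mathbf 0\}$ if $(z_j\,\partial Q/\partial z_j)_{j\le d}$ is a complex multiple of $\rhat$, possibly zero. Products and exponentials of vectors are taken coordinatewise, and $|\rr|:=\sum|r_j|$ for exponent vectors.

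\begin{theorem}[lacuna]\label{th:lacuna}
Let $F=P/Q^k$, with $P$ holomorphic on $(\C^*)^d$ and $Q$ a Laurent polynomial. Let $\sum a_\rr\zz^\rr$ be its Laurent expansion over a component $B$ of the complement of the amoeba. Let $\xx_*\in\partial B$, and suppose $\rhat\cdot\xx<\rhat\cdot\xx_*$ for some $\xx\in B$; this holds whenever $\xx_*$ maximizes $\rhat\cdot\xx$ on $\overline B$. Let $\zz_*\in\sing$ lie over $\xx_*$, and let $q$, of degree $m$, be the lowest homogeneous part of $Q(\zz_*e^{\ww})$. Assume:
\begin{enumerate}
\item No other point of the torus over $\xx_*$ is critical for $\rhat$.
\item $q(\yy)\ne0$ for every nonzero real $\yy$ orthogonal to $\rhat$.
\end{enumerate}
If $d$ is even and $d>mk$, then there are $\ee>0$, a conical neighborhood $\nbd$ of $\rhat$, and a compact chain $\Gamma$ in $(\C^*)^d\setminus\sing$ such that, for all $\rr\in\nbd\cap\Z^d$,
\[
a_\rr=\frac1{(2\pi i)^d}\int_\Gamma\zz^{-\rr}F(\zz)\frac{d\zz}{\zz}
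\qquad\text{and}\qquad
|\zz^{-\rr}|\le e^{-\rr\cdot\xx_*-\ee|\rr|}\ \text{ on }\Gamma .
\]
\end{theorem}

\begin{theorem}[drop at criticality]\label{th:drop}
Let $d\ge4$ be even. For some $\ee>0$, the coefficients of $F_{c_*,d}$ are $O\big((d-1-\ee)^{|\rr|}\big)$ in a conical neighborhood of the diagonal. In particular, $\limsup|\delta_n|^{1/(dn)}<d-1$.
\end{theorem}

Theorem~\ref{th:drop} contains \cite[Theorem 12]{BMPS}. The lacuna theorem of \cite{BMPS} concerns a real quadratic form $q$ of signature $(1,d-1)$, so that $m=2$. A compact set of admissible directions is covered by finitely many cones $\nbd$, so the estimate is uniform on it. Three comments relate our statement to the earlier ones.

First, hypotheses 1 and 2 are not written in \cite{BMPS}, but something of the kind is required. For $F_{c_*,d}$ and $\rr=(n,\dots,n,0)$, the conditions printed there hold with $\zz_*=(\frac1{d-1},\dots,\frac1{d-1})$. Yet $a_\rr=((d-1)n)!/n!^{\,d-1}$ has the full exponential order of $\zz_*^{-\rr}$. Both of our hypotheses follow from those of the precise formulation in \cite[Theorem 2.3]{BMP}.

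Second, that formulation (we refer to the arXiv version) asks that $\zz_*$ be the \emph{only} point of $\sing$ on its torus. The weaker hypothesis 1 matters for Theorem~\ref{th:drop}, because $1-e_1+c_*e_d$ vanishes at $(z,\frac1{d-1},\dots,\frac1{d-1})$ for every $z$.

Third, \cite{BMPS} places $\Gamma$ inside $\sing$, where the integrand has its poles. As in \cite[Theorem 2.3(i)]{BMP}, the chain belongs in the complement. The paper \cite{BMP} also takes $\Gamma$ to be closed, passes to a residue on $\sing$ when $P$ is a polynomial, and finds the true asymptotics of $F_{27,4}$. We do not reprove these additions.

The reason for even $d$ is the one familiar from Huygens' principle and Petrovsky's theory of lacunas \cite{Pet,ABG}: the Jacobian $|s|^{d-2}$ of polar coordinates on $\R^{d-1}$ is then a polynomial. Two other ingredients come from \cite{ABG,BP}, namely hyperbolicity of $q$ and the use of a vector field to avoid noncritical poles. We prove both in the form needed. The simplification comes from deforming only within level sets of $\rhat\cdot\log\zz$ and then lowering the level by analytic continuation.

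\subsection{Further results: noncritical parameters}

A drop is measured against the behavior at nearby parameters, so we also reprove \cite[Theorems 7--11]{BMPS}.

\begin{theorem}[three variables]\label{th:three}
Let $d=3$ and $Q=1-e_1+ae_2+be_3$. Put
\[
\beta(a):=\begin{cases}-9a&a\le-3,\\ 2-3a+2(1-a)^{3/2}&-3\le a\le1,\\ -a^3&a\ge1.\end{cases}
\]
If $b<\beta(a)$ then $\delta_n$ is eventually positive. If $b>\beta(a)$ then $\delta_n$ takes each sign infinitely often. In both cases, unless $a<-3$ and $b=-a^3$,
\begin{equation}\label{eq:three}
\delta_n=\frac{\sqrt3}{2\pi n}\sum_{x\in E}\frac{x^{-3n}}{1+bx^3}+O(\rho^{-3n}n^{-2}).
\end{equation}
\end{theorem}

\begin{theorem}[noncritical GRZ functions]\label{th:GRZ}
For $d\ge2$ and $c\ne c_*$, the diagonal of $F_{c,d}$ satisfies
\begin{equation}\label{eq:GRZ}
\delta_n=\sum_{x\in E}\frac{x^{-dn}}{\sqrt d\,(1-(d-1)x)}
\left(\frac{1-(d-1)x}{2\pi nx}\right)^{(d-1)/2}+O(\rho^{-dn}n^{-(d+1)/2}).
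\end{equation}
If $c<c_*$, all but finitely many $a_\rr$ in a conical neighborhood of the diagonal are positive. If $c>c_*$, then $\delta_n$ takes each sign infinitely often. As $c\to c_*$, the quantity $\limsup_n|\delta_n|^{1/(dn)}$ tends to $d-1$.
\end{theorem}

All powers are principal. These formulas correct misprints in the constants of \cite[Theorems 8 and 10]{BMPS}, as one can check against Stirling's formula when $Q=1-e_1$. On the curve excluded from \eqref{eq:three}, the formula in \cite{BMPS} also has a zero denominator.

Theorems~\ref{th:three} and~\ref{th:GRZ} are proved in Sections~\ref{sec:smooth}--\ref{sec:GRZ}. The proof of Theorem~\ref{th:lacuna}, in Section~\ref{sec:lacuna}, uses nothing from those sections.

\section{Smooth point asymptotics}\label{sec:smooth}

The idea of locating minimal points by the Grace--Walsh--Szeg\H{o} theorem is from \cite{BMPS}. We follow the classical proof of that theorem by Laguerre's polar derivative (see \cite[Chapter 3]{RS}), keeping track of the boundary. This extra information lets us integrate over an undeformed torus.

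\begin{lemma}[zeros in the closed polydisk]\label{lem:polydisk}
Let $Q$ be a complex symmetric multilinear polynomial in $d\ge2$ variables, and let $R>0$. Suppose that $p$ has no zeros in $|x|<R$, and that its zeros on $|x|=R$ are simple and fewer than $d$. Then every zero of $Q$ with all $|z_j|\le R$ has equal coordinates.
\end{lemma}

\begin{proof}
Scale so that $R=1$ and $p(x)=\prod_{j=1}^d(1-\lambda_jx)$, with all $|\lambda_j|\le1$ and $|\lambda_1|<1$. Fix $|y|\le1$ and put
\[
p_y(x):=Q(x,\dots,x,y)=p(x)+\frac{y-x}{d}\,p'(x)=\frac{p(x)}d\sum_{j=1}^d\frac{1-\lambda_jy}{1-\lambda_jx}.
\]
Let $|x|\le1$ and $x\ne y$. If $p(x)=0$, then $p_y(x)\ne0$ because $p'(x)\neq0$. Otherwise, note that $\lambda\mapsto(1-\lambda y)/(1-\lambda x)$ maps the open unit disk onto an open disk or half-plane that omits $0$. All the summands lie in the closure of this convex set and the first lies inside it, so their average is nonzero.

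Thus the only possible zero of $p_y$ in the closed disk is $x=y$. If it occurs, it is simple, since $p(y)=0$ and $p_y'(y)=(1-1/d)p'(y)$. This settles $d=2$. For $d\ge3$, induction applies to $Q(\cdot,y)$, and the common value of the first $d-1$ coordinates of a zero must be $y$.
\end{proof}

We use Laplace's method in the following form \cite[Chapter 5]{PWM}. Let $A$ and $\psi(\theta)=\frac12\theta^TM\theta+O(|\theta|^3)$ be analytic near $\mathbf 0\in\R^{d-1}$, with $\re M$ positive definite. Over a small neighborhood of $\mathbf 0$,
\[
\int Ae^{-n\psi}\,d\theta=(2\pi/n)^{(d-1)/2}(\det M)^{-1/2}\big(A(\mathbf 0)+O(1/n)\big),
\]
locally uniformly in analytic parameters. Here $(\det M)^{1/2}$ is the product of the principal square roots of the eigenvalues. The reduction to such an integral below is the one of \cite{PW}, made explicit by multilinearity.

\begin{prop}\label{pr:smooth}
Suppose that the roots in $E$ are simple and $|E|<d$. For $x\in E$ put $\kappa(x):=1-xp''(x)/((d-1)p'(x))$. Then
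\begin{equation}\label{eq:smooth}
\delta_n=n^{-(d-1)/2}\Big(\sum_{x\in E}C(x)x^{-dn}+O(\rho^{-dn}/n)\Big),
\qquad C(x):=\frac{\sqrt d}{-xp'(x)\,(2\pi\kappa(x))^{(d-1)/2}}.
\end{equation}
If $E=\{\rho\}$, then all but finitely many $a_\rr$ in a conical neighborhood of the diagonal are positive.
\end{prop}

\begin{proof}
Write $p(z)=\prod_{j\le d}(1-\lambda_jz)$ with $\lambda_d=1/x$. Then
\[
\kappa=\frac1{d-1}\sum_{j<d}\frac{1+\lambda_jx}{1-\lambda_jx}.
\]
All $|\lambda_jx|\le1$ and at least one inequality is strict, so $\re\kappa>0$.

Write $Q=U-z_dW$, where $U$ and $W$ are polynomials in $\zz'=(z_1,\dots,z_{d-1})$. By Lemma~\ref{lem:polydisk}, $U\ne0$ on the closed polydisk of radius $\rho$. Moreover $|W/U|<1/\rho$ there, except at the points $(x,\dots,x)$ with $x\in E$, where $U=xW=-xp'(x)/d$. For $\rr=(\rr',n)$,
\begin{equation}\label{eq:reduced}
a_\rr=\frac1{(2\pi i)^{d-1}}\int_{|z_j|=\rho}\frac{(W/U)^n}{U}\,(\zz')^{-\rr'}\frac{d\zz'}{\zz'} .
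\end{equation}
On the diagonal, only neighborhoods of these points contribute, up to an exponentially smaller error.

Near one of them put $z_j=xe^{i\theta_j}$ for $j<d$, and define $\theta_d$ by $U/W=xe^{i\theta_d}$. The integrand becomes $x^{-dn}e^{-n\psi}/U$, with $\psi=i(\theta_1+\dots+\theta_d)$. By symmetry and multilinearity,
\[
Q(xe^{\ww})=\frac{xp'(x)}d\Big(e_1(\ww)+\frac{1-\kappa}2e_1(\ww)^2+\frac\kappa2\sum_jw_j^2+O(|\ww|^3)\Big).
\]
This vanishes at $\ww=i(\theta_1,\dots,\theta_d)$, so
\[
\psi=\frac\kappa2\Big(\sum_{j<d}\theta_j^2+\Big(\sum_{j<d}\theta_j\Big)^2\Big)+O(|\theta|^3).
\]
The Hessian $M$ has eigenvalues $\kappa,\dots,\kappa,d\kappa$, and Laplace's method gives \eqref{eq:smooth}.

Now let $E=\{\rho\}$. By the same computation, the real function $\Lambda(\vv):=\log(W/U)(\rho e^{\vv})$ has gradient $(1,\dots,1)$ and positive definite Hessian $M$ at $\mathbf 0$. So for $\rr'/n$ near $(1,\dots,1)$ there is a small real $\vv$ with $\nabla\Lambda(\vv)=\rr'/n$. Use the radii $\rho e^{v_j}$ in \eqref{eq:reduced}. The phase is now stationary at the positive point of the torus. By continuity, the complement of a fixed neighborhood of that point remains exponentially negligible. Laplace's method gives a positive main term, with relative error $O(1/n)$ uniformly in $\vv$.
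\end{proof}

\begin{corollary}\label{cor:signs}
Suppose that \eqref{eq:smooth} holds and that $C(x)$ depends only on $x^d$ for $x\in E$. Then $\limsup|\delta_n|^{1/(dn)}=1/\rho$. If moreover no $x\in E$ has $x^d>0$, then $\delta_n$ takes each sign infinitely often.
\end{corollary}

\begin{proof}
Up to $o(1)$, the real sequence $b_n:=\rho^{dn}n^{(d-1)/2}\delta_n$ is a nonzero combination of distinct sequences $\zeta^n$ with $|\zeta|=1$. Hence $b_n^2$ has positive Ces\`aro mean, which proves the first claim. If no $\zeta$ equals $1$, then $b_n$ has mean zero. A bounded sequence of mean zero that is eventually nonnegative, or eventually nonpositive, has mean square zero. This proves the second claim.
\end{proof}

\section{Three variables}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Write $p(x)=\prod_{j\le3}(1-\lambda_jx)$, so that $e_1(\lambda)=3$, $e_2(\lambda)=3a$ and $e_3(\lambda)=-b$. Call $\lambda_j$ \emph{dominant} if its modulus is $L:=1/\rho\ge1$. If one $\lambda_j$ equals $L$ and another is also dominant, there are three possibilities:
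\[
\begin{array}{lll}
(L,-L,3),&a=-L^2/3\le-3,&b=-9a;\\
(L,L,3-2L),&a=1-(L-1)^2\in[-3,1],&b=2-3a+2(1-a)^{3/2};\\
(L,Le^{i\phi},Le^{-i\phi}),\quad&a=L\ge1,&b=-a^3.
\end{array}
\]
In each of them $b=\beta(a)$. Off the graph of the continuous function $\beta$, having a positive dominant $\lambda_j$ is therefore both an open and a closed condition. It holds at $(a,b)=(0,0)$ and fails at $(0,5)$. So it holds everywhere below the graph and nowhere above it. Below the graph $E$ consists of one simple positive root, and Proposition~\ref{pr:smooth} gives eventual positivity.

Above the graph, the equation $e_1(\lambda)=3$ rules out the dominant pairs $(-L,-L)$ and $Le^{\pm2\pi i/3}$. Hence the roots in $E$ are simple and none has a positive cube. At a simple root of $p$ we have
\[
-xp'(x)\kappa(x)=3x(1-ax)=1+bx^3 .
\]
So whenever $|E|<3$, Proposition~\ref{pr:smooth} gives \eqref{eq:three} on both sides of the graph, and Corollary~\ref{cor:signs} gives the sign changes above it.

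If $|E|=3$ above the graph, then $\lambda=(-L,Le^{i\phi},Le^{-i\phi})$, which forces $a=-L<-3$ and $b=L^3$. This is the excluded curve. Let $D(s)$ be the average of $F(s\zz)$ over the torus $|z_j|=1$, $z_1z_2z_3=1$. Near zero, $D(s)=\sum\delta_ns^{3n}$. For $\sigma=Ls\ge0$,
\[
|Q(s\zz)|\ge1+\sigma^3-(3/L)(\sigma+\sigma^2)\ge(1-3/L)(1+\sigma^3).
\]
Thus $D$ is analytic along $[0,\infty)$ and tends to $0$ at infinity. Suppose $\delta_n$ were eventually of one weak sign. By Pringsheim's theorem, such a series is singular at its radius of convergence if that radius is finite, so $D$ would be entire. It would then be either constant or unbounded on $[0,\infty)$. Both are impossible, since $D(0)=1$ and $D(s)\to0$.
\end{proof}

\section{The Gillis--Reznick--Zeilberger family}\label{sec:GRZ}

In this section $p(x)=1-dx+cx^d$. When $c=c_*$,
\begin{equation}\label{eq:factor}
(d-1)\,p\Big(\frac y{d-1}\Big)=(1-y)\big(d-(1+y+\dots+y^{d-1})\big).
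\end{equation}
For this value of $c$, therefore, $E=\{1/(d-1)\}$ and $p\ge0$ on the positive axis.

\subsection{Proof of Theorem~\ref{th:GRZ}}

At a root of $p$ we have $cx^d=dx-1$, so $x^d$ determines $x$, and $-xp'(x)=d(1-(d-1)x)$. A multiple root must equal $1/(d-1)$, which forces $c=c_*$. So the roots are simple, and $\kappa(x)=x/(1-(d-1)x)$.

Suppose $c<c_*$. We claim that $E=\{\rho\}$. If $c\le0$, every root satisfies $1\le d|x|+|c||x|^d$, with equality only for the positive root. If $0<c<c_*$, then $|1+cx^d|<d|x|$ on $|x|=1/(d-1)$. By Rouch\'e's theorem there is exactly one root inside this circle, and it is positive because $p(0)>0>p(1/(d-1))$. Proposition~\ref{pr:smooth} now gives \eqref{eq:GRZ} and positivity.

Suppose $c>c_*$. If $d\ge3$, the roots sum to $0$ and their reciprocals sum to $d$. They cannot all have the same modulus, so $|E|<d$ and Proposition~\ref{pr:smooth} gives \eqref{eq:GRZ}. If $d=2$, expanding $F$ in powers of $e_1/(1+ce_2)$ gives
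\[
\sum\delta_nz^n=\big((1+cz)^2-4z\big)^{-1/2}=(1-z/x^2)^{-1/2}(1-z/\bar x^2)^{-1/2},\qquad E=\{x,\bar x\}.
\]
Since $1-x^2/\bar x^2=4x(1-x)$, the two square-root singularities again yield \eqref{eq:GRZ}, by Darboux's method. For every $d$, \eqref{eq:factor} shows that $p$ has no positive root when $c>c_*$. As $x=(1+cx^d)/d$, no root has $x^d>0$. Corollary~\ref{cor:signs} gives the sign changes.

Finally, that corollary gives $\limsup|\delta_n|^{1/(dn)}=1/\rho$ for all $c\ne c_*$. By continuity of the roots, $\rho\to1/(d-1)$ as $c\to c_*$. \qed

\subsection{Proof of Theorem~\ref{th:drop}}

We apply Theorem~\ref{th:lacuna} with $P=1$, $k=1$, $\rhat=(1,\dots,1)$ and $\zz_*=\rhat/(d-1)$. By \eqref{eq:factor} and Lemma~\ref{lem:polydisk}, used for each $R<1/(d-1)$, the open polydisk of radius $1/(d-1)$ contains no zero of $Q$. So the component $B$ of the power series contains every $\xx$ that is coordinatewise smaller than $\xx_*=\log\zz_*$, and $\xx_*\in\partial B$.

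Since $z_j\,\partial Q/\partial z_j=-z_j+c_*e_d$, critical points have equal coordinates. Hypothesis 1 then follows from \eqref{eq:factor}. Lastly,
\[
(d-1)\,Q(\zz_*e^{\ww})=d-1-\sum_je^{w_j}+e^{\sum_jw_j}
=\frac12\Big(\sum_jw_j\Big)^2-\frac12\sum_jw_j^2+O(|\ww|^3).
\]
Thus $m=2$, and $q$ is negative definite on $\rhat^\perp$, which gives hypothesis 2. Bounding the integral over $\Gamma$ gives $a_\rr=O((d-1)^{|\rr|}e^{-\ee|\rr|})$ on $\nbd$. \qed

\section{The lacuna}\label{sec:lacuna}

We now prove Theorem~\ref{th:lacuna}. Put $f(\ww):=Q(\zz_*e^\ww)$. This function has no zeros on the tube $\Omega:=(B-\xx_*)+i\R^d$. Because $B$ is open and convex,
\begin{equation}\label{eq:tube}
i\theta+\mu\Omega\subseteq\Omega\qquad(\theta\in\R^d,\ 0<\mu\le1).
\end{equation}
Recall Hurwitz's theorem: a locally uniform limit of zero-free holomorphic functions on a domain is zero-free or identically zero. The function $g(t,\ww):=t^{-m}f(t\ww)$ is entire, with $g(0,\cdot)=q$. Letting $t\downarrow0$ shows that $q$ has no zeros on $\Omega$.

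Fix $\uu\in B-\xx_*$ with $\rhat\cdot\uu<0$. For $\rr\in\Z^d$, let $G(\ww)$ be the value of $\zz^{-\rr}F(\zz)$ at $\zz=\zz_*e^\ww$. Thus $G=A/f^k$ with $A$ entire. No choice made below depends on $A$, and so none depends on $\rr$. With $\T:=(\R/2\pi\Z)^d$, Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
(2\pi i)^da_\rr=\int_{\eta\uu+i\T}G\,d\ww\qquad(0<\eta\le1).
\end{equation}

Let $H:=\rhat^\perp\subset\R^d$, with Euclidean unit sphere $S$ and complexification $H_\C$. Write
\[
\ww=t\uu+i\yy,\qquad t\in\C,\quad \yy\in H_\C .
\]
Then $\re(\rhat\cdot\ww)=(\rhat\cdot\uu)\re t$, whatever $\yy$ may be. Our task is to move the integral \eqref{eq:cauchy} to $\re t<0$.

By hypothesis 2, $g(0,i\omega)\ne0$ for $\omega\in S$. So we can choose $\delta\in(0,1)$ such that
\begin{equation}\label{eq:g}
g(s,\zeta\uu+i\omega)\ne0\qquad(s,\zeta\in\C,\ \ |s|,|\zeta|\le\delta,\ \ \omega\in S).
\end{equation}
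Taking $\zeta=t/s$ gives
\begin{equation}\label{eq:f}
f(t\uu+is\omega)\ne0\qquad(0<|s|\le\delta,\ \ |t|\le\delta|s|,\ \ \omega\in S).
\end{equation}
We also take $\delta$ so small that the real cylinder $\{\xi\uu+\yy:\ |\xi|\le\delta,\ \yy\in H,\ |\yy|\le\delta\}$ embeds in $\T$.

\subsection{Near the singular point}

Let $\gamma$ be the upper semicircle from $-\delta$ to $\delta$. Let $K$ be the positively oriented boundary of the upper half of the disk $|\sigma|\le1/\delta$. Let $S_+$ be a hemisphere of $S$. Define
\[
I(t):=\int_{\yy\in H,\ |\yy|\le\delta}G(t\uu+i\yy)\,d\yy,
\qquad
J(t):=\int_{S_+}\Big(\int_\gamma+\int_{tK}\Big)G(t\uu+is\omega)\,s^{d-2}\,ds\,d\omega .
\]
The function $I$ is holomorphic for $0<\re t<1$. The next lemma is the only place where the conditions on $d$ are used.

\begin{lemma}[continuation through the singular point]\label{lem:near}
There is $\tau\in(0,\delta^2/2)$ such that, for $0<|t|<2\tau$, the contours defining $J(t)$ avoid the zeros of $f$. The function $J$ extends holomorphically to $|t|<2\tau$, and it equals $I$ where $\re t>0$.
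\end{lemma}

\begin{proof}
By \eqref{eq:f}, the integral over $\gamma$ is holomorphic for $|t|<\delta^2$. The substitution $s=t\sigma$ turns the integral over $tK$ into
\[
t^{\,d-1-mk}\int_K\frac{A(t(\uu+i\sigma\omega))}{g(t,\uu+i\sigma\omega)^k}\,\sigma^{d-2}\,d\sigma .
\]
At $t=0$ the denominator is $q(\uu+i\sigma\omega)^k$. It is nonzero on the diameter of $K$, where $\uu+i\sigma\omega\in\Omega$. It is nonzero on the arc of $K$, by homogeneity and \eqref{eq:g} with $s=0$, $\zeta=1/\sigma$. By compactness it stays nonzero on $K\times S$ for $|t|<2\tau$, if $\tau$ is small. Since $d>mk$, the power of $t$ in front is nonnegative. Hence $J$ is holomorphic on this disk.

Now let $t\in(0,2\tau)$ be real. In polar coordinates,
\[
I(t)=\int_{S_+}\int_{-\delta}^{\delta}G(t\uu+is\omega)\,|s|^{d-2}\,ds\,d\omega .
\]
Since $d$ is even, $|s|^{d-2}=s^{d-2}$. The chain $[-\delta,\delta]-\gamma-tK$ bounds the upper half of the annulus $t/\delta\le|s|\le\delta$, which contains no pole by \eqref{eq:f}. So $I(t)=J(t)$ by Cauchy's theorem. The identity theorem extends this equality to the half-disk $\re t>0$.
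\end{proof}

\subsection{The rest of the torus}

Let $Z\subset\T$ be the cylinder $\{\xi\uu+\yy:\ |\xi|<\tau,\ \yy\in H,\ |\yy|<\delta\}$, and let $X:=\T\setminus Z$. The boundary of $X$ consists of the \emph{side} $|\yy|=\delta$ and the two \emph{ends} $\xi=\pm\tau$. By \eqref{eq:f}, $f(i\theta)\ne0$ on the side. If $\zz_*$ is the only zero of $Q$ on its torus, as assumed in \cite{BMP}, the next lemma is trivial with $\vv=\mathbf 0$.

\begin{lemma}[avoiding noncritical poles]\label{lem:far}
There are a smooth map $\vv:\T\to H_\C$ and a number $\lambda_0>0$ such that $f$ has no zeros on the chain $Y:\theta\mapsto i\theta+\lambda_0\vv(\theta)$, $\theta\in X$, and
\[
\int_{\eta\uu+iX}G\,d\ww=\int_{\eta\uu+Y}G\,d\ww\qquad(0<\eta\le\lambda_0).
\]
\end{lemma}

\begin{proof}
Let $\ell_\theta$ be the differential of $f$ at $i\theta$. If $\theta\in X$ and $f(i\theta)=0$, hypothesis 1 says that $\ell_\theta$ does not vanish identically on $H_\C$. Near such a point, the equation $\ell_\theta(\vv(\theta))=\ell_\theta(\uu)$ therefore has a smooth solution in $H_\C$. A partition of unity gives a map $\vv$ that solves it at all such points and vanishes on the side of $Z$.

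We claim that $f(i\theta+\eta\uu+\lambda\vv(\theta))\ne0$ on $X$ for all small $\eta,\lambda\ge0$ that are not both zero. If not, there are zeros of the form $i\theta_n+\mu_n\ww_n$, where $\mu_n\downarrow0$, $\theta_n\to\theta\in X$, and $\ww_n$ is a convex combination of $\uu$ and $\vv(\theta_n)$. Then $f(i\theta)=0$, and hence $\ell_\theta(\ww_n)\to\ell_\theta(\uu)$. Taylor expansion about these zeros gives
\[
\mu_n^{-1}f(i\theta_n+\mu_n\ww)=\ell_\theta(\ww-\ww_n)+o(1)\longrightarrow\ell_\theta(\ww-\uu),
\]
locally uniformly in $\ww$. The functions on the left are zero-free on $\Omega$, by \eqref{eq:tube}. The limit is nonconstant and vanishes at $\uu\in\Omega$. This contradicts Hurwitz's theorem, so the claim holds for $\eta,\lambda$ up to some $\lambda_0\le1$.

Fix $\eta\in(0,\lambda_0]$ and let $\lambda$ run from $0$ to $\lambda_0$. By Stokes' theorem, the two integrals differ by the integral over the chain swept out by $\partial X$. The side does not move. The ends move within the complex hyperplanes $t=\eta\pm i\tau$, on which the form $d\ww$ vanishes. So the difference is zero.
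\end{proof}

\subsection{Proof of Theorem~\ref{th:lacuna}}

Split \eqref{eq:cauchy} into the parts over $X$ and over $Z$. On the second part $d\ww=C\,d\xi\,d\yy$, for a constant $C$. Lemmas~\ref{lem:near} and~\ref{lem:far} give
\begin{equation}\label{eq:final}
(2\pi i)^da_\rr=\int_{\eta\uu+Y}G\,d\ww+C\int_{-\tau}^{\tau}J(\eta+i\xi)\,d\xi
\end{equation}
for small $\eta>0$. Both terms on the right are analytic in $\eta$ on an interval about $0$ that does not depend on $\rr$. For the first this is because $Y$ is compact and avoids the zeros of $f$, and for the second it is Lemma~\ref{lem:near}. The left side is constant. Hence \eqref{eq:final} also holds for a small $\eta<0$, which we now fix.

The map $(\xi,s,\omega)\mapsto(\eta+i\xi)\uu+is\omega$ pulls $d\ww$ back to $C\,s^{d-2}\,d\xi\,ds\,d\omega$. So the right side of \eqref{eq:final} is the integral of $G\,d\ww$ over a compact chain, independent of $\rr$, on which $f\ne0$ and $\re t=\eta$. On this chain
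\[
\re(\rhat\cdot\ww)=\eta\,\rhat\cdot\uu>0 .
\]
By compactness, there is $\ee>0$ such that $\re(\rr\cdot\ww)\ge\ee|\rr|$ on the chain for all $\rr$ in a conical neighborhood $\nbd$ of $\rhat$. The image of the chain under $\ww\mapsto\zz_*e^\ww$ is the required $\Gamma$. \qed

\end{document}
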